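\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\wh}{\widehat}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\LIM}{LIM}

\title{Gabor orthogonal bases and tiling by convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K\subset\R^d$, $d\ge2$, be a convex body which is a polytope, or has a smooth boundary, or lies in the plane. We prove that $\{\chi_K(x-a)e^{2\pi i b\cdot x}\}_{(a,b)\in S}$ is an orthogonal basis of $L^2(\R^d)$ for some $S\subset\R^{2d}$ if and only if $K$ tiles $\R^d$ by translations. Nothing is assumed about $S$. In particular, the ball admits no such basis in any dimension $d\ge 2$.
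\end{abstract}

\maketitle

\section{Introduction}

For which convex bodies $K$ is the indicator function $\chi_K$ the window of an orthogonal Gabor basis? Write $e(s)=e^{2\pi is}$. Given $g\in L^2(\R^d)$ and a countable set $S\subset\R^{2d}$, put
$$\mathcal G(g,S)=\{e(b\cdot x)g(x-a)\}_{(a,b)\in S}.$$

\begin{definition}
We call $S$ a \emph{Gabor spectrum} of $K$ if $\mathcal G(|K|^{-1/2}\chi_K,S)$ is an orthonormal basis of $L^2(\R^d)$.
\end{definition}

If $K$ tiles by a lattice $L$, then $L\times L^*$ is a Gabor spectrum \cite{F74}. Conversely, a Gabor spectrum which is a product set forces $K$ to tile \cite{DL14}. Whether the same holds for arbitrary $S$ is part of the Fuglede--Gabor problem of Lai and Mayeli \cite{LM19}. One difficulty is that the translates $K+a$ may overlap, as they do for some Gabor spectra of the square \cite{GLW15}. The corresponding problem for exponential bases on convex bodies was solved by Lev and Matolcsi \cite{LM22}. For Gabor bases on the line, see \cite{AAK20,DL22,L26}.

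We know of two results on convex bodies with $d\ge2$ and arbitrary $S$. Iosevich and Mayeli \cite{IM18} excluded symmetric smooth bodies with everywhere non-vanishing curvature when $d\not\equiv1\pmod4$. They deferred the remaining dimensions, and general smooth boundaries, to later work. Chung and Lai \cite{CL18} excluded polytopes without a centre of symmetry. For symmetric polytopes less was known: the octagon is treated in \cite{LM19} only for rational lattices $S$. We prove the following.

\begin{theorem}\label{main}
Let $K\subset\R^d$, $d\ge2$, be a convex body. Suppose that
\begin{itemize}
\item[(a)] $K$ is a polytope, or
\item[(b)] $d=2$, or
\item[(c)] $\partial K$ is $C^\infty$.
\end{itemize}
Then $K$ has a Gabor spectrum if and only if it tiles $\R^d$ by translations. In case {\rm(c)} it therefore never has one.
\end{theorem}

\begin{remark}
Case (c) removes the hypotheses on dimension, symmetry and curvature from the theorem of \cite{IM18}. Case (a) contains the theorem of \cite{CL18}. Neither result is used in the proof. We have not been able to treat all convex bodies when $d\ge3$; see Section \ref{open}.
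\end{remark}

\begin{remark}
Several of our tools come from earlier work. The autocorrelation measure is used for spectral sets in \cite{LM22}. The analysis of frequencies along facet normals goes back to \cite{KP02,GL17,CL18}, and the reduction to the Venkov--McMullen conditions follows \cite{GL17,LM22}. Two-point stationary phase asymptotics are used in \cite{IKT01,IM18}. Our main new ingredient is the moment identity \eqref{moment}, combined with the extremal argument of Proposition \ref{tight}. The identity is similar in spirit to Battle's commutator proof of the Balian--Low theorem \cite{B88}.
\end{remark}

\section{Proof of Theorem \ref{main}}

Suppose that $K$ has a Gabor spectrum $S$. The argument has four parts.
\begin{itemize}
\item[i)] We show that translating the window by $y$ moves the mean position of its Gabor coefficients by exactly $y$.
\item[ii)] In cases (a) and (b), this is the largest displacement that the geometry allows. Equality forces strong orthogonality relations on the facets, and shows that a planar $K$ is a polygon.
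\item[iii)] For polytopes, a positivity argument carries these relations to the ridges and gives the Venkov--McMullen conditions.
\item[iv)] In case (c), we play stationary phase against the recurrence of a minimal Gabor spectrum.
\end{itemize}

Normalize so that $|K|=1$ and $0\in\inte K$, and let $g=\chi_K$. Let $h$ be the support function of $K$, and let $w(\xi)=h(\xi)+h(-\xi)$ be its width. Let $\sigma$ be surface measure on $\partial K$ and $n(x)$ the outer unit normal. Facets and ridges are faces of dimension $d-1$ and $d-2$. We write $f_y=f(\cdot-y)$, and $\xi_U$ for the orthogonal projection of $\xi$ to a subspace $U$.

\subsection{Basic structure of Gabor spectra}

For $z=(t,\omega)$ put
$$Vf(z)=\int f(x)g(x-t)e(-\omega\cdot x)\,dx,\qquad A(z)=Vg(z)=\wh\chi_{K\cap(K+t)}(\omega).$$
Orthogonality says that $A(s-s')=0$ for distinct $s,s'\in S$, so $S$ is uniformly separated. Completeness gives
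\begin{equation}\label{pars0}
\sum_{s\in S}|Vf(s-z)|^2=\|f\|^2\qquad(f\in L^2,\ z\in\R^{2d}).
\end{equation}
Integration in $z$ shows that $S$ has density one. For Schwartz $f$, the suprema of $|Vf|^2$ over the unit lattice cubes are summable \cite[Theorem 12.2.1]{G01}. Hence identities such as \eqref{pars0} pass to vague limits of uniformly translation bounded measures, first for Schwartz $f$ and then for all $f$ by density.

Let $S_R=S\cap\{|z|\le R\}$, and let $\gamma$ be a vague limit point of $(\#S_R)^{-1}\sum_{s,s'\in S_R}\delta_{s-s'}$ as $R\to\infty$. This measure is positive, even, positive definite and translation bounded. It is also a limit of averages of the counting measures of the sets $S-s'$. Therefore
\begin{equation}\label{pars}
A=0\ \text{ on }\supp\gamma\setminus\{0\},\qquad \int Vf\,\overline{Vf'}\,d\gamma=\langle f,f'\rangle,
\end{equation}
and the second identity also holds for every translate of $\gamma$. The Fourier transform $\wh\gamma$ is a positive translation bounded measure. We denote the variables dual to $(t,\omega)$ by $(\eta,\zeta)$.

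Let $E\subset\R^d$ be a subspace and $W=E^\perp$. The \emph{mean} $M_E\nu$ of a measure $\nu$ is the limit of the averages of its translates by $(0,\xi)$, $\xi\in E$, against dilates of a smooth probability density. For a translation bounded positive definite $\nu$ it exists, and its Fourier transform is $\one_{\{\zeta\perp E\}}\wh\nu$. Thus means preserve positive definiteness and can be computed one direction at a time, in any order. For $u\in E$ write
$$M_E\big(e(\omega\cdot u)\gamma\big)=\mu_E^u\otimes d\omega_E,$$
where $\mu^u_E$ is a positive definite measure in the variables $(t,\omega_W)$. Put $\mu_E=\mu_E^0$, so that $|\mu^u_E|\le\mu_E$. We write $\mu_n$ for $\mu_{\R n}$ and $\mu$ for $\mu_{\R^d}$.

\begin{lemma}\label{sections}
For $p\in E$ and $f\in L^2(W)$ let $T_pf(t,\omega_W)=\int_Wf(x)g(p+x-t)e(-\omega_W\cdot x)\,dx$. Given $u\in E$ and $f,f'\in L^2(W)$, for almost every $p$ we have
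$$\int T_pf\,\overline{T_{p+u}f'}\,d\mu_E^u=\begin{cases}\langle f,f'\rangle,&u=0,\\0,&u\ne0.\end{cases}$$
In particular $g*\mu=1$ almost everywhere.
\end{lemma}

\begin{proof}
Take $\phi\in C_c^\infty(E)$, and define $F(p+x)=\phi(p)f(x)$ and $F'(p+u+x)=\phi(p)f'(x)$. Write $VF\,\overline{VF'}=e(\omega\cdot u)\Psi$. By \eqref{pars},
$$\int\Psi(t,\omega-\xi)e(\omega\cdot u)\,d\gamma=e(\xi\cdot u)\langle F,F'\rangle .$$
Average over $\xi\in E$. By Plancherel's theorem, $\int_E\Psi\,d\omega_E=\int|\phi(p)|^2T_pf\,\overline{T_{p+u}f'}\,dp$. Since $\phi$ is arbitrary, the lemma follows.
\end{proof}

\begin{lemma}\label{exact}
Let $\nu$ be positive, positive definite and translation bounded. If $\Omega\subset\R^d$ is a finite Boolean combination of half-spaces, then
$$M_E\big(\one_\Omega(t)e(\omega\cdot u)\nu\big)=\one_\Omega(t)M_E\big(e(\omega\cdot u)\nu\big).$$
\end{lemma}

\begin{proof}
It suffices to show that $\Delta_c=\one_\Pi M_E\nu-M_E(\one_\Pi\nu)$ vanishes for each hyperplane $\Pi=\{t\cdot n=c\}$. Indeed, limits of averages of $\one_{\Pi^c}\nu$ then give no mass to $\Pi$. So for any measure dominated by $\nu$, restriction to $\Pi$ or to either side of it commutes with these limits.

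On the Fourier side, restriction to $\Pi$ becomes an operator $N_c$: the mean over translations by $\eta\in\R n$ against a character, which is trivial when $c=0$. Put $\lambda=\one_{\{\zeta\not\perp E\}}\wh\nu\ge0$. Then $\wh\Delta_c=-\one_{\{\zeta\perp E\}}N_c\lambda$ and $|N_c\lambda|\le N_0\lambda$. Now $\Delta_0\ge0$, while $\wh\Delta_0\le0$. Testing against a Gaussian gives $\Delta_0=0$, and hence $\wh\Delta_c=0$ for every $c$.
\end{proof}

\begin{lemma}\label{jump}
Let $\lambda$ be a positive measure with $g*\lambda=1$ almost everywhere. Then $\lambda(x-\inte K)=1$ for $\sigma$-almost every $x\in\partial K$ that lies in no facet. If $K$ has infinitely many facets, then $\lambda(\{0\})=0$.
\end{lemma}

\begin{proof}
For fixed $t$, the normals of $K$ and $K+t$ agree up to sign at $\sigma$-almost every common boundary point. Let $C^\pm(x)$ be the set of $t$ with $x-t\in\partial K$ and $n(x-t)=\mp n(x)$. Use Fubini's theorem, and approach $x$ along generic rays from outside and from inside $K$. For almost every $x$ this gives
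$$\lambda(x-\inte K)+\lambda(C^+(x))=1=\lambda(x-\inte K)+\lambda(C^-(x)).$$
If $t\in C^+(x)$, then the tangent hyperplane at $x$ separates $K$ from $K+t$. So for fixed $t$ all such $x$ lie in a single face, and the first assertion follows from Fubini's theorem. Also, the sets $C^+(x)\subset K-K$ are disjoint for points $x$ interior to different facets. Since $\lambda(C^+(x))=\lambda(C^-(x))\ge\lambda(\{0\})$, the second assertion follows.
\end{proof}

If $P$ is a $k$-dimensional polytope parallel to a subspace $U$ of dimension $k$, let $\sigma_P$ be its $k$-dimensional volume measure. For a face $F$ of $K$, $\sigma_{F\cap(K+t)}$ means the restriction of $\sigma_F$. The divergence theorem gives
\begin{equation}\label{div}
-2\pi i(\omega\cdot v)\,\wh\sigma_P(\omega)=\sum_{G}(n_G\cdot v)\,\wh\sigma_G(\omega)\qquad(v\in U),
\end{equation}
where $G$ runs over the facets of $P$. Our polytopes will be uniformly bounded, with facet normals in a fixed finite set. So \eqref{div} and induction give the uniform bounds
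\begin{equation}\label{major}
|\wh\sigma_P(\omega)|\le \frac C{|\omega_U|},\qquad |\wh\sigma_P(\omega)|\le\Phi_U(\omega):=C\sum\prod_{i=1}^k\frac1{1+|\omega\cdot e_i|},
\end{equation}
where the sum is over finitely many orthonormal bases $(e_i)$ of $U$.

\subsection{A first moment identity}

Put $D_y=g_y-g$, so that $\|D_y\|^2\le C|y|$.

\begin{lemma}
For all $y\in\R^d$ and $R>0$,
\begin{equation}\label{moment}
\int t\,|VD_y|^2\,d\gamma=y,\qquad \int_{|\omega|>R}|VD_y|^2\,d\gamma\le \frac CR .
\end{equation}
\end{lemma}

\begin{proof}
Let $A_1=V(xg)$, a vector-valued function. A change of variables gives
$$A(-z)=e(-t\cdot\omega)\overline{A(z)},\qquad A_1(-z)=e(-t\cdot\omega)\overline{(A_1-tA)(z)}.$$
Hence $\Psi=\operatorname{Re}(A_1\overline A)$ satisfies $t|A(z)|^2=\Psi(z)-\Psi(-z)$. By \eqref{pars}, the integral of $\Psi$ against every translate of $\gamma$ is $\langle xg,g\rangle$. Since $\gamma$ is even, the same holds for $\Psi(-z)$. Therefore
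$$\int(t-y)|A(t-y,\omega)|^2\,d\gamma=0,\qquad \int|A(t-y,\omega)|^2\,d\gamma=1.$$
As $|VD_y(z)|=|A(t-y,\omega)|$ on $\supp\gamma\setminus\{0\}$, the first claim follows.

Next, $(e(-\omega\cdot y')-1)Vg_y(t,\omega)$ is the Fourier transform of $(D_{y'})_y\,g_t+g_{y+y'}(D_{y'})_t$. By \eqref{pars} and evenness, each of the two terms has norm $\|D_{y'}\|$ in $L^2(\gamma)$. Square and average over $|y'|\le1/R$. This gives the second claim for $Vg_y$, and hence for $VD_y$.
\end{proof}

\subsection{Orthogonality on the facets}

\begin{proposition}\label{tight}
Suppose that $K$ is a polytope or that $d=2$.
\begin{itemize}
\item[(i)] If $K$ is a polytope, it is centrally symmetric.
\item[(ii)] If $F$ is a facet with outer normal $n$, then $\wh\sigma_{F\cap(K+t)}(\omega)=0$ at every point of $\supp M_{\R n}\gamma$ with $0<t\cdot n<w(n)$.
\item[(iii)] The facets cover $\sigma$-almost all of $\partial K$.
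\end{itemize}
\end{proposition}

\begin{proof}
\emph{Step 1: layers.} For a set $\Gamma$ of unit vectors, let $Y_\Gamma$ be the set of boundary points having an outer normal in $\Gamma$. For a polytope, let $\Gamma$ run over the singletons $\{n\}$ for which $n$ or $-n$ is a facet normal, and put $\kappa=0$.

Otherwise $d=2$. Fix a small $\kappa>0$, and let $\Gamma$ run over a finite family of disjoint closed arcs of length at most $\kappa$, points being allowed. Choose the family to be invariant under $\Gamma\mapsto-\Gamma$ and to satisfy $\sigma(\partial K\setminus\bigcup Y_\Gamma)\le\kappa$. Any prescribed singleton can be included. Constants $C$ will not depend on $\kappa$ or on the family.

Choose $n_\Gamma\in\Gamma$ with $n_{-\Gamma}=-n_\Gamma$. Let $L^\pm_{\Gamma,r}$ be the indicator function of $Y_{\pm\Gamma}+(0,r)n_\Gamma$, and put $H_{\Gamma,r}=L^+_{\Gamma,r}-L^-_{\Gamma,r}$. Then
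$$\tfrac12r\sigma(Y_{\pm\Gamma})\le\|L^\pm_{\Gamma,r}\|^2\le r\sigma(Y_{\pm\Gamma}).$$
Let $v$ be a unit vector and $c_\Gamma=v\cdot n_\Gamma$. View $Y_{\pm\Gamma}$ as a graph over $n_\Gamma^\perp$. Away from an $O(\eps)$-neighbourhood of its relative boundary, translation by $\eps v$ raises this graph by $\eps(c_\Gamma+O(\kappa))$. Hence
\begin{equation}\label{layers}
\Big\|D_{\eps v}-\sum_{c_\Gamma>0}H_{\Gamma,\eps c_\Gamma}\Big\|^2\le C\kappa\eps+o(\eps).
\end{equation}

\emph{Step 2: frequency localization.} Choose open double cones $\mathcal C_\Gamma=\mathcal C_{-\Gamma}$ containing $\pm\Gamma$, disjoint for different pairs $\pm\Gamma$. We claim that
\begin{equation}\label{cone}
\int_{\omega\notin\mathcal C_\Gamma,\ |\omega|\le r^{-3}}|VL^\pm_{\Gamma,r}|^2\,d\gamma=O\big(r^2\log(1/r)\big),
\end{equation}
with a constant that may depend on the family. Slice the layer into the translates $Y_{\pm\Gamma}+sn_\Gamma$, $0<s<r$.

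For a polytope, \eqref{major} gives $|VL^\pm_{\Gamma,r}|\le r\Phi_U(\omega)$ with $U=n_\Gamma^\perp$. Moreover $|\omega|=O(|\omega_U|)$ outside $\mathcal C_\Gamma$.

In the plane, the intersection of $\partial K$ with a translate of $K$ is connected, so each slice meets $K+t$ in at most two arcs. For $\omega\notin\mathcal C_\Gamma$, the phase $\omega\cdot x$ has a monotone derivative of size comparable to $|\omega|$ on these graphs. Van der Corput's lemma gives $|VL^\pm_{\Gamma,r}|=O(r/(1+|\omega|))$.

In both cases \eqref{cone} follows, because $t$ is bounded and $\gamma$ is translation bounded.

\emph{Step 3: the extremal inequality.} Let $\LIM$ be a dilation invariant generalized limit as $r\to0$, for example an ultrafilter limit of logarithmic averages. Put
$$\mathcal R_\Gamma(r)=\{\omega\in\mathcal C_\Gamma,\ |\omega|\le r^{-2}\},\qquad \tau_\Gamma=\LIM\frac1r\int_{\mathcal R_\Gamma(r)}t\,|VH_{\Gamma,r}|^2\,d\gamma.$$
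By \eqref{pars}, \eqref{layers}, \eqref{cone} and the tail bound in \eqref{moment},
$$\Big\|VD_{\eps v}-\sum_{c_\Gamma>0}\one_{\mathcal R_\Gamma(\eps c_\Gamma)}VH_{\Gamma,\eps c_\Gamma}\Big\|^2_{L^2(\gamma)}\le C\kappa\eps+o(\eps).$$
The regions in this sum are disjoint. So the moment identity gives $v=\sum_{c_\Gamma>0}c_\Gamma\tau_\Gamma+O(\sqrt\kappa)$, and we also have
$$\sum_{c_\Gamma>0}\Big|\LIM\frac1\eps\int_{\mathcal R_\Gamma(\eps c_\Gamma)}t\,|VD_{\eps v}|^2\,d\gamma-c_\Gamma\tau_\Gamma\Big|\le C\sqrt\kappa .$$
On $\supp\gamma\setminus\{0\}$ we have $|VD_{-y}(z)|=|VD_y(-z)|$. Hence the last integrals change sign when $v$ is replaced by $-v$, and
\begin{equation}\label{odd}
\sum_{c_\Gamma>0}c_\Gamma|\tau_\Gamma+\tau_{-\Gamma}|\le C\sqrt\kappa.
\end{equation}
Let $\theta_\Gamma=h(n_\Gamma)/w(n_\Gamma)$. These numbers are bounded below, and $\theta_\Gamma+\theta_{-\Gamma}=1$. Thus $v=\sum_\Gamma\theta_\Gamma(v\cdot n_\Gamma)\tau_\Gamma+O(\sqrt\kappa)$. Take the scalar product with $v$ and sum over an orthonormal basis:
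\begin{equation}\label{trace}
d=\sum_\Gamma\theta_\Gamma\,n_\Gamma\cdot\tau_\Gamma+O(\sqrt\kappa).
\end{equation}

Now $K+t$ meets the layer $L^-_{\Gamma,r}$ only if $t\cdot n_\Gamma\le C\kappa+r$. It meets $L^+_{\Gamma,r}$ only if $t\cdot n_\Gamma\le w(n_\Gamma)+r$. For small $\delta>0$ put
$$p_\Gamma(\delta)=\LIM\frac1r\int_{\mathcal R_\Gamma(r)\cap\{t\cdot n_\Gamma\le w(n_\Gamma)-\delta\}}|VL^+_{\Gamma,r}|^2\,d\gamma .$$
Then \eqref{pars} gives
\begin{equation}\label{upper}
n_\Gamma\cdot\tau_\Gamma\le w(n_\Gamma)\sigma(Y_\Gamma)-\delta p_\Gamma(\delta)+C\kappa\big(\sigma(Y_\Gamma)+\sigma(Y_{-\Gamma})\big).
\end{equation}
But $\sum_\Gamma h(n_\Gamma)\sigma(Y_\Gamma)=\int h(n(x))\,d\sigma+O(\kappa)=d+O(\kappa)$, since $|K|=1$. Comparison with \eqref{trace} yields
\begin{equation}\label{small}
\sum_\Gamma p_\Gamma(\delta)\le C\sqrt\kappa/\delta .
\end{equation}

\emph{Step 4: consequences.} For a polytope $\kappa=0$, so \eqref{trace} forces $n_\Gamma\cdot\tau_\Gamma=w(n_\Gamma)\sigma(Y_\Gamma)$ for every $\Gamma$. By \eqref{odd}, $\sigma(Y_\Gamma)=\sigma(Y_{-\Gamma})$. Minkowski's theorem \cite[Corollary 18.1]{Gr07} states that a polytope is centrally symmetric if each facet has a parallel facet of equal volume. This proves (i).

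For (ii), take $\Gamma=\{n\}$. Let $\phi\ge0$ be a continuous function of $(t,\omega_{n^\perp})$, with compact support in $\{0<t\cdot n<w(n)-\delta\}$. On this support, and for $|\omega\cdot n|\le1/(2r)$, we have uniformly
$$|VL^+_{\Gamma,r}|\ge\tfrac2\pi\, r\,|\wh\sigma_{F\cap(K+t)}(\omega)|-o(r).$$
Therefore $\int\phi\,|\wh\sigma_{F\cap(K+t)}|^2\,d\mu_n\le C_\phi\,p_\Gamma(\delta)$. The left side does not depend on $\kappa$, so it vanishes by \eqref{small}.

Suppose that (iii) fails, so that $d=2$. By Lemma \ref{jump} there are a set $Y\subset\partial K$ of positive measure meeting no facet, a number $\delta>0$, and $\phi\in C_c^\infty$ with $0\le\phi\le1$, such that
$$\int\phi\,d\mu>0,\qquad \operatorname{dist}(x-t,K^c)\ge2\delta\quad(x\in Y,\ t\in\supp\phi).$$
Let $Y_\Gamma$ meet $Y$ and have diameter at most a small $\rho$. Write $L=L^+_{\Gamma,r}$, with $r<\rho$. For $t\in\supp\phi$ we have $VL=\wh L(\omega)$ and $t\cdot n_\Gamma\le w(n_\Gamma)-\delta$. The Fourier transform of $|\wh L|^2$ is supported in $|\zeta|\le2\rho$, and attains its maximum $\|L\|^2$ at the origin. Hence
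$$\int\phi(t)|\wh L(\omega)|^2\,d\gamma\ge\|L\|^2\Big(\int\phi\,d\mu-\int_{0<|\zeta|\le2\rho}|\wh\phi(\eta)|\,d\wh\gamma\Big)\ge\frac{\|L\|^2}2\int\phi\,d\mu,$$
once $\rho$ is fixed small enough.

The region $|\omega|>r^{-2}$ contributes $O(r^2)$ to the left side, as one sees by applying \eqref{pars} to $L_y-L$ and averaging over $|y|\le r^2$. With \eqref{cone}, this gives $p_\Gamma(\delta)\ge\frac14\sigma(Y_\Gamma)\int\phi\,d\mu$. As $\kappa\to0$, the arcs $Y_\Gamma$ of diameter at most $\rho$ cover all but $o(1)$ of $Y$. This contradicts \eqref{small}.
\end{proof}

\subsection{Planar bodies}\label{planar}

Let $d=2$. We show that $K$ is a polygon. By Proposition \ref{tight}(iii), it suffices to show that it has finitely many edges.

Let $F$ be an edge with length $\ell$ and normal $n$, and let $\omega'$ be the component of $\omega$ along $F$. Apply Lemma \ref{sections} with $E=\R n$, $u=0$, and $f=f'$ the indicator function of the projection of $F$. Let $p\cdot n$ increase to $h(n)$. Dominated convergence and Proposition \ref{tight}(ii) give
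$$\ell=\int_{0\le t\cdot n<w(n)}|\wh\sigma_{F\cap(K+t)}|^2\,d\mu_n=\int_{t\cdot n=0,\ |t|\le\ell}|\wh\sigma_{F\cap(K+t)}|^2\,d\mu_n .$$
The integrand is at most $C\ell^2/(1+\ell^2\omega'^2)$. Let $\phi\ge0$ be an even function in $C_c^\infty$, equal to $1$ near the origin. For small $\ell$ we obtain
$$1\le C\int\frac{\phi(t)\,\ell}{\pi(1+\ell^2\omega'^2)}\,d\mu_n=C\int_{\zeta\perp n}\wh\phi(\eta)e^{-2\pi|\zeta|/\ell}\,d\wh\gamma .$$
As $\ell\to0$, the last integral tends to $\int\phi\,d\mu$, uniformly in $n$. So if there were infinitely many edges, we would have $\mu(\{0\})\ge1/C$. This contradicts Lemma \ref{jump}.

\subsection{Ridges and belts of polytopes}\label{belts}

Let $K$ be a polytope. By Proposition \ref{tight}(i) we may assume that $K=-K$. Fix a ridge, let $W$ be the $(d-2)$-dimensional subspace parallel to it, and let $E=W^\perp$. The projection $Q$ of $K$ to $E$ is a symmetric polygon, with vertices $v_j$, $j\in\mathbb Z/2q$.

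Let $G_j$ be the face of $K$ over $v_j$, and let $\alpha_j$ be its $(d-2)$-dimensional volume. Thus $\alpha_{j+q}=\alpha_j$. Let $F_j$ be the face over the edge $[v_j,v_{j+1}]$, let $n_j$ be the outer normal of this edge, and put $u_j=v_{j+1}-v_j$. If $F_j$ is not a facet, then $\alpha_j=\alpha_{j+1}=0$.

We shall use the fact that the slices $K\cap(p+W)$ of a polytope depend continuously on $p\in Q$. Note also that $0\in\supp\mu_E$, since $\mu_E$ is positive definite and nonzero.

\begin{lemma}\label{equal}
All the $\alpha_j$ are equal.
\end{lemma}

\begin{proof}
Suppose first that some sequence of points $(t,\omega_W)\in\supp\mu_E$ with $t_E\ne0$ tends to $0$. After passing to a subsequence, $t\cdot n_j\neq0$ for all $j$ modulo $q$ with at most one exception. Fix such a $j$ for which $F_j$ is a facet. By evenness we may assume that $t\cdot n_j>0$.

The support of $M_{\R n_j}\gamma$ contains points with $(t,\omega_W)$ arbitrarily close to a given term of the sequence and $|\omega\cdot u_j|$ arbitrarily large. Apply \eqref{div} to $F_j\cap(K+t)$ with $v=u_j$. The left side vanishes by Proposition \ref{tight}(ii). By \eqref{major}, the faces not parallel to $W$ contribute $O(1/|\omega\cdot u_j|)$. So the Fourier transforms of the two faces parallel to $W$ have asymptotically equal moduli. These moduli tend to $\alpha_j$ and $\alpha_{j+1}$ as $(t,\omega_W)\to0$. Thus $\alpha_j=\alpha_{j+1}$ for all but at most one $j$ modulo $q$, which suffices.

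In the remaining case, $\mu_E$ is carried by $\{t_E=0\}$ near the origin. Let $\phi(t,\omega_W)\ge0$ be a continuous, nonzero, positive definite function supported in the ball of radius $\delta$. Let $I(\psi)$ be the mean over $\omega_E$ of $\psi(\omega_E)\,\phi\,\one_{\{t_E=0\}}\gamma$. By Lemma \ref{exact}, $I(1)>0$. Restriction to a subgroup preserves positive definiteness, so $I(e(\omega\cdot p))\ge0$ for all $p\in E$.

Suppose that $F_j$ is a facet. At points of $\supp\gamma$ with $t_E=0$, apply \eqref{div} to the relation $A=0$ with $v=n_j$, and let $|\omega\cdot n_j|\to\infty$. Then apply it to the two facets with normals $\pm n_j$, with $v=u_j$, and let $|\omega\cdot u_j|\to\infty$. In this iterated limit, on the support of $\phi$,
$$\big|\alpha_j\cos(2\pi\omega\cdot v_j)-\alpha_{j+1}\cos(2\pi\omega\cdot v_{j+1})\big|\le\beta(\delta)+o(1),$$
where $\beta(\delta)\to0$ as $\delta\to0$. Computing $I$ as the corresponding iterated mean, we get
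$$\alpha_j^{2k}\binom{2k}k4^{-k}I(1)\le\alpha_j^{2k}I\big(\cos^{2k}(2\pi\omega\cdot v_j)\big)\le(\alpha_{j+1}+\beta(\delta))^{2k}I(1).$$
Let $k\to\infty$ and then $\delta\to0$. This gives $\alpha_j\le\alpha_{j+1}$ for every $j$.
\end{proof}

Since the ridge was arbitrary, Minkowski's theorem shows that \emph{every facet of $K$ is centrally symmetric}. Moreover, all the $F_j$ are facets. They form the \emph{belt} of the ridge, that is, the set of facets parallel to it.

For a vertex $v$ of $Q$, with ridge $G$ above it, and for $y\in E$, put
$$B_v(t,\omega_W)=\wh\sigma_{G\cap(K+t)}(\omega_W),\qquad U(v,y)=\{t:\ v+\eps y\in Q+t_E\text{ for all small }\eps>0\}.$$
If $f$ is the indicator function of $G-v$, then $T_{v+\eps y}f\to\one_{U(v,y)}B_v$ pointwise as $\eps\to0$, with majorant $\Phi_W$. Let $v'=v+u$ be another vertex. For almost every $y$, Lemma \ref{sections} gives
\begin{equation}\label{ridge}
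\int_{U(v,y)}|B_v|^2\,d\mu_E=\alpha_0,\qquad \int_{U(v,y)\cap U(v',y)}B_v\overline{B_{v'}}\,d\mu_E^u=0 .
\end{equation}

\begin{lemma}\label{edge}
Suppose that $q\ge3$. Let $v,v'$ be adjacent vertices of $Q$, and let $n$ be the outer normal of $[v,v']$. Then $B_v=0$ $\mu_E$-almost everywhere on
$$\Omega=\{t:\ [v,v']\subset Q+t_E,\quad 0<t\cdot n<w(n)\}.$$
\end{lemma}

\begin{proof}
Let $F$ be the facet over $[v,v']$, and let $u=v'-v$. For $t\in\Omega$, the facets of $F\cap(K+t)$ parallel to $W$ can only lie over $v$ and $v'$. If $F\cap(K+t)$ has dimension less than $d-1$, then $B_v=B_{v'}=0$ by continuity of the slices. Hence Proposition \ref{tight}(ii), \eqref{div} and \eqref{major} give
$$B_v-e(-\omega\cdot u)B_{v'}=O(1/|\omega\cdot u|)$$
on $\supp M_{\R n}\gamma$, for $t\in\Omega$ and bounded $\omega_W$. Take means and use Lemma \ref{exact}:
\begin{equation}\label{twist}
B_v\overline{B_{v'}}\,\mu_E^u=|B_v|^2\mu_E\quad\text{on }\Omega .
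\end{equation}

If $y\cdot n<0$, then $U(v,y)\cap U(v',y)\subset\Omega\cup\{t_E=0\}$. On $\{t_E=0\}$, the functions $B_v$ and $B_{v'}$ are diagonal matrix coefficients of the time-frequency shifts $\pi$ on $L^2(W)$. Their product $B_v\overline{B_{v'}}$ is a diagonal coefficient of the unitary representation $\pi\otimes\overline\pi$, so it is positive definite. It is dominated by $\Phi_W^2$, and the restriction of $\mu_E^u$ to $\{t_E=0\}$ is positive definite too. Thus $\{t_E=0\}$ makes a nonnegative contribution to the second integral in \eqref{ridge}. By \eqref{twist}, $B_v=0$ almost everywhere on $\Omega\cap U(v,y)\cap U(v',y)$.

Finally, let $t\in\Omega$. Since $Q$ is symmetric and is not a parallelogram, the chord of $Q+t_E$ containing $[v,v']$ is strictly longer than $[v,v']$. A small shift by $u$ or by $-u$ therefore moves $[v,v']$ into the interior of $Q+t_E$. Hence $t\in U(v,y)\cap U(v',y)$ for an open set of $y$ with $y\cdot n<0$. Countably many admissible $y$ thus cover $\Omega$.
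\end{proof}

\begin{lemma}
Every belt has four or six facets, that is, $q\le3$.
\end{lemma}

\begin{proof}
Suppose that $q\ge4$, and put
$$m_j=\int_{t_E=v_0-v_j}|B_{v_0}|^2\,d\mu_E .$$

\emph{First, $m_0>0$.} Let $t_E\ne0$ be small. There is a $j$ with $t\cdot n_j>0$ and $t\cdot n_{j\pm1}\ge0$, and then $[v_j,v_{j+1}]\subset Q+t_E$. Also $B_{v_j}\neq0$ if $(t,\omega_W)$ is small. By Lemma \ref{edge}, $\mu_E$ is carried by $\{t_E=0\}$ near the origin. As $0\in\supp\mu_E$, we get $m_0>0$.

\emph{Second, $m_j+m_{j+q}$ does not depend on $j$.} Add the first identity of \eqref{ridge} at $v_0$ for $y$ and for $-y$. The translates $Q+t_E$ which contain $v_0$ in their interior, or in the interior of an edge, contribute a constant. Let $C_j$ be the tangent cone of $Q$ at $v_j$. It follows that
$$\sum_{j=0}^{q-1}(m_j+m_{j+q})\one_{C_j\cup-C_j}$$
is constant almost everywhere. The complements of the double cones $C_j\cup-C_j$, $0\le j<q$, tile the plane. This proves the assertion.

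\emph{Third, $m_{\pm k}=0$ for $1\le k\le q-2$.} We have $Q=v_0+\sum_{i=0}^{q-1}[0,u_i]$ and $v_{-k}=v_0+u_{q-1}+\dots+u_{q-k}$. So $v_{-k}+u_0\in Q$, which says that $[v_0,v_1]\subset Q+t_E$ for $t_E=v_0-v_{-k}$. The vertex $v_{-k}$ lies on neither of the edges parallel to $u_0$, so $0<t\cdot n_0<w(n_0)$. Lemma \ref{edge} gives $m_{-k}=0$. Reversing the orientation gives $m_k=0$.

Thus $0<m_0+m_q=m_2+m_{2-q}=0$, a contradiction.
\end{proof}

\subsection{Recurrence and asymptotic expansions for smooth bodies}\label{smooth}

Now let $\partial K$ be smooth. We derive a contradiction from the existence of a Gabor spectrum.

\emph{Choice of a spectrum.} The set of all Gabor spectra of $K$ is translation invariant, and compact under vague convergence of counting measures. Choose a minimal closed subset $X$ invariant under frequency translations, and an ergodic invariant probability measure on $X$. By the mean ergodic theorem there are $S\in X$, radii $R_k\to\infty$ and a positive measure $\lambda$ such that
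\begin{equation}\label{equi}
R_k^{-d}\sum_{(a,b)\in S}\delta_{(a,b/R_k)}\longrightarrow\lambda\otimes d\omega\quad\text{vaguely}.
\end{equation}
Taking the expectation of \eqref{pars0} gives $g*\lambda=1$ almost everywhere. After a translation we may assume that $0\in S$.

We need the following recurrence property.
\begin{itemize}
\item[(R)] Given $s_0\in S$, $u\in\R^d$ and $\delta>0$, there is a relatively dense set of $\xi$ such that $|e(\xi\cdot u)-1|<\delta$ and $S$ has a point within $\delta$ of $s_0+(0,\xi)$.
\end{itemize}
To see this, let $\xi$ act on $X\times\mathbb T$, rotating the circle by $\xi\cdot u$. A minimal subset projects onto $X$, and rotations of $\mathbb T$ commute with the action. So $(S,0)$ lies in a minimal set and is uniformly recurrent, which is (R).

\emph{Choice of directions.} The points of positive curvature form a nonempty open subset of $\partial K$. By Lemma \ref{jump} and \eqref{equi}, one of them lies in $\inte(K+a_0)$ for some $s_0=(a_0,b_0)\in S$. The regular values of the Gauss map are open and dense. So there are a closed spherical cap $\Theta$ and a closed ball $O$ centred at $a_0$ with the following properties, for all $\theta\in\Theta$ and $t\in O$:
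\begin{itemize}
\item the points $x_\pm(\theta)\in\partial K$ with normals $\pm\theta$ are unique and have positive curvature;
\item $x_+(\theta)\in\inte(K+t)$ and $x_-(\theta)+t\notin\partial K$.
\end{itemize}
The last condition can be arranged. Otherwise $\partial K$ and $\partial K+a_0$ would share an open piece, forcing $x_-+a_0\in\{x_-,x_+\}$, which contradicts $x_+\in\inte(K+a_0)$. Note that $O\subset\inte(K-K)$, and that $t\cdot\theta\ge c>0$ on $O\times\Theta$.

\emph{Asymptotics.} Fix $\chi\in C_c^\infty$ equal to $1$ on $\{|\xi|\le3\}$. For small $\kappa>0$, define $k$ by $\wh k(\xi)=\chi(\kappa\xi/R)$, and put
$$A^*(t,\omega)=V(g*k)(t,\omega)=\int k(y)e(-\omega\cdot y)A(t-y,\omega)\,dy .$$
We claim that there is a closed set $N_\kappa\subset O\times\Theta$, all of whose $t$-sections are null, with the following property. For $R\le|\omega|\le2R$ and $\theta=\omega/|\omega|$, as $R\to\infty$,
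\begin{equation}\label{asym}
|\omega|^{\frac{d+1}2}A^*(t,\omega)=\alpha(\theta)e(-h(\omega))+\beta(\theta)e(h(-\omega)-t\cdot\omega)+o(1),
\end{equation}
uniformly for $(t,\theta)$ in compact subsets of $(O\times\Theta)\setminus N_\kappa$. Here $\alpha$ and $\beta$ are continuous and independent of $\kappa$, and $\alpha$ never vanishes.

Take a smooth partition of unity $(\phi_i)$ whose supports have diameter at most $\kappa^2$, and on each of which the normal varies by at most $\kappa^2$. Split $A=\sum A_{ij}$, where $A_{ij}(t,\cdot)$ is the Fourier transform of $\phi_ig\cdot(\phi_jg)_t$. Split $A^*$ accordingly. Only pairs whose supports interact for $t$ near $O$ matter.

Suppose first that both supports meet $\partial K$, with normals within $3\kappa^2$ of $\pm n$ for some $n$. The normals cannot be nearly opposite, because $O\subset\inte(K-K)$. So $t\cdot n=O(\kappa^2)$, and $n$ makes an angle bounded below with $\pm\Theta$. Both $\wh{\phi_ig}$ and $\wh{\phi_jg}$ decay rapidly outside a double cone of aperture $O(\kappa^2)$ about $n$. We have
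$$|A^*_{ij}(t,\omega)|\le\int|\wh k(\xi)|\,|\wh{\phi_ig}(\xi)|\,|\wh{\phi_jg}(\xi-\omega)|\,d\xi .$$
Here $|\xi|\le CR/\kappa$, and one of $\xi$ and $\xi-\omega$ is at distance at least $c'R$ from $\R n$. That point is outside the cone when $\kappa$ is small. Thus $A_{ij}^*$ decays rapidly in $R$.

In every other pair, at most one boundary is present or the two boundaries are transversal. Let $N_\kappa$ consist of the $(t,\theta)$ for which $x\mapsto x\cdot\theta$ has a degenerate critical point on $\partial K\cap(\partial K+t)$, within the supports of a transversal pair. This set is closed, and its $t$-sections are null by Sard's theorem.

We now use stationary phase \cite[Section 7.7]{H83}. Of the four points $x_\pm$ and $x_\pm+t$, only $x_+$ and possibly $x_-+t$ lie in $K\cap(K+t)$, and neither is on $\partial K\cap(\partial K+t)$. They give the two main terms in \eqref{asym}. Along the transversal intersection, $\omega$ is normal to neither hypersurface. Two integrations by parts and stationary phase in the remaining $d-2$ variables give $O(|\omega|^{-(d+2)/2})$ there, off $N_\kappa$. Finally, averaging against $k$ multiplies the two main terms by $\wh k(\omega)=1$ and $\wh k(0)=1$. This proves \eqref{asym}.

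\emph{A phase relation.} Fix $s'\in S$ and $\delta>0$. By \eqref{pars0},
$$\sum_{s\in S}|(A^*-A)(s-s')|^2=\|g*k-g\|^2\le C\kappa/R .$$
Since $A(s-s')=0$ for $s\ne s'$, at most $C\kappa\delta^{-2}R^d$ points $s\neq s'$ satisfy $|A^*(s-s')|>\delta R^{-(d+1)/2}$.

Consider the $s\in S$ for which $(t,\omega)=s-s'$ has $t\in O$, $\theta\in\Theta$ and $R_k\le|\omega|\le2R_k$. By \eqref{equi}, the number of them with $(t,\theta)$ in a small enough neighbourhood of $N_\kappa$ is eventually an arbitrarily small multiple of $R_k^d$. Since $\kappa$ and $\delta$ are arbitrary, \eqref{asym} shows that for each $\delta>0$, all but $o(R_k^d)$ of these points satisfy
\begin{equation}\label{phase}
\big|\alpha(\theta)+\beta(\theta)e\big(w(\omega)-t\cdot\omega\big)\big|<\delta .
\end{equation}

\emph{The contradiction.} By (R), choose $s'=(a',b')\in S$ with $b'\ne0$ and $|a'|$ less than half the radius of $O$. Fix $\theta$ in the interior of $\Theta$. Apply (R) to $s_0$ with $u=a'$. It supplies at least a constant times $R_k^d$ points in each fixed open sector of the shell $R_k\le|b|\le2R_k$, so we can avoid the exceptional sets for both $0$ and $s'$. We obtain a sequence $(a,b)=s_0+(0,\xi)+o(1)$ in $S$ with
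$$|\xi|\to\infty,\qquad \xi/|\xi|\to\theta,\qquad e(\xi\cdot a')\to1,$$
along which the left side of \eqref{phase} tends to zero for both $(a,b)$ and $(a,b)-s'$. Since $\alpha(\theta)\ne0$, the difference of the two phases tends to $0$ modulo $1$. This difference is
$$w(b)-w(b-b')-a\cdot b'-a'\cdot b+a'\cdot b'.$$
Therefore
$$b'\cdot\nabla w(\theta)\equiv a_0\cdot b'+a'\cdot b_0-a'\cdot b'\pmod1 .$$
The right side does not depend on $\theta$, so $b'\cdot\nabla w$ is constant on the open cone over $\Theta$. Hence $D^2w(\theta)b'=0$ there. By positivity of the curvature, the kernel of $D^2w(\theta)$ is $\R\theta$. So $b'$ is parallel to every $\theta\in\Theta$, which is impossible because $b'\ne0$ and $d\ge2$.

\subsection{Conclusion of the argument}

The Venkov--McMullen theorem \cite{V54,M80} states that a convex body tiles by translations if and only if it is a centrally symmetric polytope whose facets are centrally symmetric and whose belts have four or six facets. It also states that such a body tiles by a lattice. In particular, every convex tile has a Gabor spectrum.

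Conversely, let $K$ have a Gabor spectrum. Subsection \ref{smooth} rules out case (c), and Subsection \ref{planar} reduces case (b) to case (a). In case (a), Proposition \ref{tight}(i) and Subsection \ref{belts} verify the Venkov--McMullen conditions, so $K$ tiles. \qed

\section{Open problems: Rough boundaries and overlaps}\label{open}

The statement one would like to have is Theorem \ref{main} with no hypothesis beyond convexity. In view of case (a), it is equivalent to a positive answer to the following question.

\begin{question}
Let $d\ge3$. Must a convex body in $\R^d$ with a Gabor spectrum be a polytope?
\end{question}

The identity \eqref{moment} holds for every convex body. The first step that we cannot extend is \eqref{cone}, where a bound $o(r)$ would be enough. It requires control of oscillatory integrals over $\partial K\cap(\partial K+t)$, with $t$ allowed to depend on the frequency, and we do not have this for rough curved boundaries.

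The examples in \cite{GLW15} show that the translates in a Gabor basis can overlap when $K$ is a product. Lemma \ref{edge} suggests that there may be no other way for this to happen.

\begin{question}
Suppose that a convex tile $K$ is not an affine image of a product of lower-dimensional bodies. Do the distinct translates $K+a$ occurring in a Gabor basis always form a tiling?
\end{question}

\end{document}
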